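\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\pf}{\noindent{\bf Proof.\ \,}}
\newcommand{\eop}{$\square$\medskip}
\newcommand{\refpp}[1]{(\ref{#1})}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\La}{\Lambda}
\newcommand{\half}{\frac12}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\begin{center}
{\Large\bf The Leech lattice and strongly regular graphs\\[2mm]
on 105, 154 and 162 vertices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that there is no strongly regular graph with parameters
$(105,52,21,30)$, $(154,72,26,40)$ or $(162,69,36,24)$. Such a graph would give
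an even lattice, of rank 21, 22 or 24 respectively, whose dual has no short
vectors. In the first two cases this forces an embedding in the Leech lattice,
which we show to be impossible. In the third case the lattice is Lorentzian, and
the contradiction comes from the covering radius of the Leech lattice. No
computer calculation is used.
\end{abstract}

\tableofcontents

\section{Introduction}

A strongly regular graph with parameters $(v,k,\lambda,\mu)$ is a $k$-regular
graph on $v$ vertices in which two adjacent vertices have $\lambda$ common
neighbors and two nonadjacent vertices have $\mu$. Those with smallest eigenvalue
$-2$ were classified by Seidel \cite{seidel}, and the exceptional ones are
explained by the lattice $E_8$ \cite{cgss}. For smallest eigenvalue $-3$, all but
finitely many primitive graphs come from Latin squares or Steiner triple systems
\cite{neumaier}, and the problem is to decide which exceptional parameter sets
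occur. This article settles three sets which are listed as open in the tables of
\cite{bvm}.

Our plan is to attach an even lattice $L$ to the graph and to place $L$ in an even
unimodular lattice of slightly larger rank. The roots of the larger lattice
project to short vectors of $L^*$, and the graph leaves no room for these.

\begin{thm}\label{main1}
There is no strongly regular graph with parameters

(i) $(105,52,29,22)$;

(ii) $(154,81,48,36)$.
\end{thm}

\begin{thm}\label{main2}
There is no strongly regular graph with parameters $(162,69,36,24)$.
\end{thm}

\begin{coro}\label{maincoro}
There is no strongly regular graph with parameters $(105,52,21,30)$,
$(154,72,26,40)$ or $(162,92,46,60)$.
\end{coro}
\pf Take complements in \refpp{main1} and \refpp{main2}. \eop

The Leech lattice enters the proof of \refpp{main1} through the following
statement. For rank at most 21 it follows at once from standard results. Rank 22,
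which we need, takes an extra step.

\begin{thm}\label{main3}
Let $L$ be a nonzero positive definite even lattice of rank at most $22$. If every
nonzero vector of $L^*$ has norm greater than $2$, then $L$ is isometric to a
sublattice of the Leech lattice.
\end{thm}

\subsection{Earlier work}

Nonexistence was known for a number of parameter sets in which the graph or its
complement has smallest eigenvalue $-3$. Among them are $(57,14,1,4)$ \cite{wb},
$(49,16,3,6)$ \cite{bhmw}, $(76,21,2,7)$ \cite{haemers,ass}, $(76,30,8,14)$
\cite{bpr}, $(75,32,10,16)$ and $(95,40,12,20)$ \cite{am}, $(1911,270,105,27)$
\cite{gk} and $(85,14,3,2)$ \cite{sz}. The articles \cite{ass,bpr,sz} work with a
Euclidean representation of the graph, as we do, and \cite{ass} uses root systems.

The idea of applying the moment identities of a spherical design to the dual of
the lattice which it generates comes from the work of Bannai, Munemasa and Venkov
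\cite{bmv}; see also \cite{nv}. Lattices attached to equiangular lines are studied
in \cite{ckmy}. The reduction argument in \refpp{height} goes back to Conway
\cite[Ch.~27]{splag} and Borcherds \cite{borcherds}.

\bigskip

\begin{center}
{\bf\large Notation and Terminology}

\medskip
\begin{tabular}{|c|c|c|}
\hline
{\bf Notation} & {\bf Explanation} & {\bf See}\\ \hline\hline
norm of $\al$ & $(\al,\al)$ & \refpp{main3}\\ \hline
root & lattice vector of norm 2 & \refpp{height}\\ \hline
$L^*$ & dual of the lattice $L$ & \refpp{lat}\\ \hline
$I$, $J$ & identity matrix, all-ones matrix & \refpp{rep}\\ \hline
$t_x$, $T$, $F(\al)$ & $(\al,x)$, \ $\sum_x t_x$, \ $\sum_x t_x^2$ & \refpp{lat}\\ \hline
Niemeier lattice & positive definite even unimodular & \refpp{facts}\\
 & lattice of rank 24 & \\ \hline
$\La$ & the Leech lattice & \refpp{facts}\\ \hline
$E$ & the even unimodular lattice $II_{25,1}$ & \refpp{facts}\\ \hline
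\end{tabular}
\end{center}

\section{A preliminary observation}

\begin{nota}\label{rep}
We suppose that $\Gamma$ is a strongly regular graph with one of the parameter sets
below. Its adjacency matrix $A$ has eigenvalues $k$, $r$ and $-3$, and $f$ is the
multiplicity of $r$. We put
$$\theta:=r+3,\qquad \eta:=k+3-\frac v2,\qquad D:=\frac{v\eta}{\theta-\eta},$$
and we define $e$ by the table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Case & $(v,k,\lambda,\mu)$ & $r$ & $f$ & $\theta$ & $\eta$ & $D$ & $e$\\ \hline\hline
I & $(105,52,29,22)$ & 10 & 20 & 13 & $5/2$ & 25 & 2\\ \hline
II & $(154,81,48,36)$ & 15 & 21 & 18 & 7 & 98 & 3\\ \hline
III & $(162,69,36,24)$ & 15 & 23 & 18 & $-9$ & $-54$ & 1\\ \hline
\end{tabular}
\end{center}
The matrix $G:=A+3I-\half J$ has eigenvalue $\eta$ on the all-ones vector. Its other
eigenvalues are $\theta$, with multiplicity $f$, and $0$. Give $\QQ^v$ the form $G$
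and let $V$ be the quotient by the radical. Then $V$ has dimension $n:=f+1$. It is
positive definite in Cases I and II and has signature $(23,1)$ in Case III.

We identify the vertex set of $\Gamma$ with the image $X\subset V$ of the standard
basis. Each $x\in X$ has norm $\frac52$. Adjacent vertices have inner product
$\half$ and distinct nonadjacent vertices have inner product $-\half$. Let
$s:=\sum_{x\in X}x$, so that $(s,x)=\eta$ and $(s,s)=v\eta$.
\end{nota}

\begin{lem}\label{frame}
(i) For $\al\in V$, \ $\displaystyle\sum_{x\in X}(\al,x)x=\theta\al-\frac{(\al,s)}{D}\,s$.

(ii) For $x\in X$, \ $\displaystyle\sum_{y\sim x}y=rx+\frac{e}{2e+1}\,s$, where the
sum is over the neighbors of $x$.
\end{lem}
\pf (i) A comparison of eigenvalues gives $G^2=\theta G-\frac{\eta^2}{D}J$. So for
$\al\in X$, the two sides have the same inner product with each member of $X$. Now
use the fact that $X$ spans $V$.

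(ii) Take $\al=x$ in (i). The left side is $\sum_{y\sim x}y+3x-\half s$, and
$\half-\frac{\eta}{D}=\frac e{2e+1}$ in each case. \eop

\begin{nota}\label{lat}
Let $L$ be the lattice spanned by all $x\pm y$ with $x,y\in X$. It has rank $n$ and
contains $2X$. Since $(L,X)\subset\ZZ$ and the generators have even norms, $L$ is
even.

For $\al\in V$ we write $t_x:=(\al,x)$, \ $T:=\sum_x t_x=(\al,s)$ and
$F(\al):=\sum_x t_x^2$. If $\al\in L^*$, then either all $t_x$ lie in $\ZZ$ or all
lie in $\half+\ZZ$. We say that $\al$ has {\it integral type} or {\it half-integral
type}, respectively.
\end{nota}

\begin{coro}\label{basic}
Let $\al\in L^*$.

(i) $F(\al)=\theta(\al,\al)-T^2/D$.

(ii) $\sum_{y\sim x}t_y=rt_x+\frac e{2e+1}T$ for all $x\in X$.

(iii) If $\al$ has half-integral type, then $F(\al)\ge v/4$.

(iv) If $\al$ has integral type, then $F(\al)\ge|T|$ and $T=(2e+1)b$ for an integer
$b$.
\end{coro}
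\pf Parts (i) and (ii) follow from \refpp{frame}, and the two inequalities are
clear. For integral type, (ii) shows that $2e+1$ divides $eT$. \eop

\section{Short vectors of $L^*$}

\begin{lem}\label{graphH}
Let $\al\in L^*$ be nonzero, of integral type, with $T=(2e+1)b\ge0$. Suppose that
$F(\al)<4r+4-b$. Define $S_\pm:=\{x\in X\mid t_x=\pm1\}$ and $S:=S_+\cup S_-$.

(i) Every $t_x$ is $0$ or $\pm1$, so $F(\al)=|S|$.

(ii) The vectors $t_xx$, $x\in S$, have Gram matrix $2I-H+\half J$, where $H$ is the
adjacency matrix of a graph on $S$, also called $H$.

(iii) There is an integer $d\ge0$ such that, in $H$, the vertices of $S_+$ have
valency $d$ and those of $S_-$ have valency $d-b$. Moreover
$$|S_+|=r+1+eb+d,\qquad |S|=2r+2+2d-b.$$

(iv) If $S_-$ is empty, then $(e+1)b=r+1+d$. Otherwise $b\le d$.
\end{lem}
\pf (i) Let $m_+$ be the sum of the positive $t_x$ and $-m_-$ the sum of the negative
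ones. Then $F(\al)\ge m_++m_-=2m_+-T=2m_-+T$. If some $t_x\ge2$, then
\refpp{basic}(ii) gives $m_+\ge2+2r+eb$, so $F(\al)\ge4r+4-b$. If some $t_x\le-2$,
it gives $m_-\ge2+2r-eb$, so $F(\al)\ge4r+4+b$. Both contradict the hypothesis.

(ii) Join $x$ and $y$ in $H$ when $t_xt_y(x,y)=-\half$.

(iii) The set $S_+$ is nonempty since $\al\ne0$ and $T\ge0$. Let $x\in S$ have
$n_\pm$ neighbors in $S_\pm$, in the graph $\Gamma$. By \refpp{basic}(ii),
$n_+-n_-=rt_x+eb$. If $x\in S_+$, its valency in $H$ is
$$(|S_+|-1-n_+)+n_-=|S_+|-1-r-eb=:d.$$
If $x\in S_-$, its valency is $|S_-|-1-r+eb$. Now use $|S_+|-|S_-|=(2e+1)b$.

(iv) This follows from (iii). \eop

We shall use the following familiar fact. If all valencies of $H$ are at most 2,
then $H$ is a disjoint union of paths and cycles, $2I-H$ is positive semidefinite,
and its kernel is spanned by the characteristic vectors of the cycles.

\begin{prop}\label{dualmin}
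In Cases I and II, every nonzero vector of $L^*$ has norm greater than $2$.
\end{prop}
\pf Let $\al\in L^*$ be nonzero with $(\al,\al)\le2$. We may assume that $T\ge0$. By
\refpp{basic}, $F(\al)\le2\theta<v/4$, so $\al$ has integral type. Since
$5b\le T\le F(\al)\le36$, we have $b\le7$, and \refpp{graphH} applies. The number
$T^2/D$ is $b^2$ in Case I and $b^2/2$ in Case II. Hence $|S|\le2r+6-b^2/2$, that is,
$$2d\le4+b-\frac{b^2}2.$$
In particular, $d\le2$.

We claim that $|S|>n$. If $S_-$ is nonempty, then $b\le d$ and $|S|\ge2r+2>n$. If
$S_-$ is empty, then $b\ge4$ by \refpp{graphH}(iv). The displayed inequality forces
$b=4$ and $d=0$. So $4(e+1)=r+1$, we are in Case II, and $|S|=28>n$.

Let $z$ be the number of cycles of $H$. The kernel of $2I-H+\half J$ is the
intersection of the kernels of $2I-H$ and $J$, and it has dimension at least
$|S|-n>0$. Therefore $z-1\ge|S|-n$. It follows that $d=2$, $b\le2$ and
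$|S|=2\theta-b$. In Case II, we get at least $15-b$ disjoint cycles on $36-b$
vertices, which is impossible.

So we are in Case I, and $z\ge6-b$. From $26-b=F(\al)=13(\al,\al)-b^2$ we get
$b\le1$ and $(\al,\al)=2$. For $x\in S$, put $a_x:=t_xx-\half\al$. These vectors lie
in $\al^\perp$ and have Gram matrix $2I-H$, so they sum to zero over each cycle.
Choose $y\in X$ with $t_y=0$. Then $(y,a_x)=\pm\half$ for all $x\in S$. Hence every
cycle has even length.

If $b=1$, the vertices of $S_-$ have valency 1, so $S_+$ contains five even cycles.
But $|S_+|=15$.

If $b=0$, then $H$ is 2-regular on 26 vertices with at least six even cycles. So it
consists of five 4-cycles and one 6-cycle. The $a_x$ then span a root lattice
$A_3^5\perp A_5$, which has full rank in $\al^\perp$. Thus $y$ is the sum of its
projections to the spans of the six components. Identify the $a_x$ along a cycle of
length $\ell$ with the cyclic differences of the standard basis of $\QQ^\ell$. The
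projection of $2y$ is then the projection, to the hyperplane of coordinate sum zero,
of an integer vector $(m_1,\dots,m_\ell)$ whose consecutive entries differ by
$\pm1$. Its norm is
$$\sum m_i^2-\frac1\ell\Big(\sum m_i\Big)^2,\qquad\text{where }\
\sum m_i\equiv\frac\ell2\pmod2.$$
This is an integer for $\ell=4$ and is not an integer for $\ell=6$. As $2y$ has norm
10, we have a contradiction. \eop

\begin{prop}\label{dualmin3}
In Case III, let $\al\in L^*$ be nonzero with $|T|\in\{0,9,18\}$. Then $F(\al)\ge38$.
\end{prop}
\pf Suppose that $F(\al)<38$. We may assume that $T\ge0$. Since $v/4>38$, $\al$ has
integral type. We have $b\in\{0,3,6\}$, and \refpp{graphH} applies. The set $S_-$ is
nonempty because $2b<16$. So $b\le d$ and $32+2d-b\le37$. This leaves $b=0$, $d\le2$
and $b=3$, $d\in\{3,4\}$.

Since $V$ has signature $(23,1)$, the matrix $2I-H+\half J$ has at most 23 positive
eigenvalues. So the same is true of $2I-H$. We shall find 24.

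Let $b=0$. If $d\le1$, then $2I-H$ is positive definite of size at least 32. If
$d=2$, it is positive semidefinite of size 36, and $H$ has at most 12 cycles.

Let $b=3$. Then $|S_+|=19+d$ and $|S_-|=10+d$, and the vertices of $S_-$ have valency
$d-3\le1$. The block of $2I-H$ on $S_-$ is therefore positive definite. For
$x\in S_+$, let $c_x$ be the number of its $H$-neighbors in $S_-$, and put
$c:=\sum c_x$. The Schur complement of the block on $S_-$ is
$$B=2I-H_+-\tfrac12\,{\rm diag}(c_x),$$
where $H_+$ is the restriction of $H$ to $S_+$. If $B$ has $p$ positive eigenvalues,
then $2I-H$ has $|S_-|+p$. By the Cauchy--Schwarz inequality,
$p\ge({\rm tr}\,B)^2/{\rm tr}\,B^2$ whenever ${\rm tr}\,B>0$.

If $d=3$, then $c=0$ and $p\ge44^2/154>12$. So $|S_-|+p\ge26$.

If $d=4$, then $c\le14$ and ${\rm tr}\,B=46-c/2$. Since $0\le c_x\le4$, we have
$(2-c_x/2)^2\le4-c_x$, whence ${\rm tr}\,B^2\le184-2c$. Now
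$$(46-c/2)^2-9(184-2c)=460-28c+c^2/4>0.$$
So $p\ge10$ and $|S_-|+p\ge24$. \eop

\section{Embeddings of $L$ in the Leech lattice}

\noindent{\bf Proof of Theorem \ref{main3}.}
In this proof only, $L$ is any lattice as in \refpp{main3} and $V:=\QQ\otimes L$. Form
$L\perp\ZZ u$, where $(u,u)=-2$. This even lattice has rank at most 23, so it embeds
in $E$ by \refpp{ratemb}(a), \refpp{maximal} and \refpp{facts}(iv). By
\refpp{height}(ii), $E$ has a root $\rho$ orthogonal to $u$. Since $u^\perp$ is
positive definite, the projection of $\rho$ to $V$ has norm at most 2. It lies in
$L^*$, so it is zero.

Thus $V$ is orthogonal to $\QQ u\perp\QQ\rho$, which is a hyperbolic plane. By Witt
cancellation, $V$ embeds in $\QQ\otimes\La$. By \refpp{maximal}, $L$ lies in a
Niemeier lattice $N$. As above, each root of $N$ is orthogonal to $V$. So the roots do
not span $\QQ\otimes N$, and $N\cong\La$ by \refpp{facts}(i). \eop

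\begin{nota}\label{inleech}
For the rest of this section we are in Case I or II. By \refpp{dualmin} and
\refpp{main3}, we may suppose that $L\le\La$. The vectors $2x$, $x\in X$, have norm 10
and are congruent modulo $2\La$. Norms in a class of $\La/2\La$ are constant modulo 4.
So by \refpp{facts}(ii), their class contains a vector $\kappa$ of norm 6.

Let $Y$ be the set of vectors of norm $\frac52$ in $\half\kappa+\La$. Then
$X\subset Y\subset\kappa^\perp$ by \refpp{lines}. Let $U$ be the orthogonal complement
of $V$ in the rational space $\kappa^\perp$. It has dimension 2 in Case I and
dimension 1 in Case II. For $y\in Y$, let $\bar y$ be the projection of $y$ to $U$ and
let $q(y):=(\bar y,\bar y)$.
\end{nota}

\begin{lem}\label{moments}
For $a\in U$,
$$\sum_{y\in Y}(\bar y,a)^2=60(a,a),\qquad
\sum_{y\in Y}q(y)(\bar y,a)^2=(6\dim U+12)(a,a).$$
\end{lem}
\pf Use \refpp{lines}(iii), and let $a'$ run over an orthonormal basis of
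$\RR\otimes U$. \eop

\begin{lem}\label{values}
Let $y\in Y$ with $\bar y\ne0$.

(i) In Case I, $13q(y)\in\{4,6\}$.

(ii) In Case II, $36q(y)\in\{4,9,12,13\}$.
\end{lem}
\pf Put $\al:=y-\bar y\in V$. Since $\pm y\notin X$, all $t_x$ are $\pm\half$. So
$\al\in L^*$, and \refpp{basic}(i) reads
$$\frac v4=\theta\Big(\frac52-q(y)\Big)-\frac{T^2}D.$$

(i) Here $k$ and $r$ are even, so $o:=2T/5$ is an integer by \refpp{basic}(ii). It is
odd because $v$ is odd. We get $13q(y)=(25-o^2)/4$.

(ii) Here $v$ is even, so $T\in\ZZ$. As $k$ and $r$ are odd, \refpp{basic}(ii) shows
that $T=7b$ for an integer $b$. We get $36q(y)=13-b^2$. \eop

\begin{lem}\label{thirteen}
In Case I, $13(\bar y_1,\bar y_2)\in\ZZ$ for all $y_1,y_2\in Y$.
\end{lem}
\pf Fix $x_0\in X$ and put $\be_i:=y_i-x_0$. These vectors lie in $\La$ and have
integer inner products with all members of $X$. So the projection
$\al:=\be_1-\bar y_1$ of $\be_1$ to $V$ is in $L^*$ and has integral type. Write
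$T=5b$. By \refpp{frame}(i), $13\al=\sum t_xx+\frac b5s$. By \refpp{frame}(ii),
$\frac25s\in\ZZ X$, and so $\frac15s\in\ZZ X$. Hence $13\al\in\ZZ X$ and
$$13(\bar y_1,\bar y_2)=13(\bar y_1,\be_2)=13(\be_1,\be_2)-(13\al,\be_2)\in\ZZ.
\qquad\square$$

\medskip

\noindent{\bf Proof of Theorem \ref{main1}.}
(i) For $i=4,6$ and $a\in U$, let $\Sigma_i(a)$ be the sum of $(\bar y,a)^2$ over the
$y\in Y$ with $13q(y)=i$. By \refpp{moments} and \refpp{values},
$$\Sigma_4(a)+\Sigma_6(a)=60(a,a),\qquad 4\Sigma_4(a)+6\Sigma_6(a)=312(a,a).$$
Thus $\Sigma_4(a)=24(a,a)$ and $\Sigma_6(a)=36(a,a)$. So the projections of each of
the two norms span $U$.

Multiply the form on $U$ by 13. We obtain three bases of $U$, with norms $(4,4)$,
$(6,6)$ and $(4,6)$. Their Gram matrices are positive definite, and they are integral
by \refpp{thirteen}. The possible determinants are as follows.
\begin{center}
\begin{tabular}{|c|l|l|}
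\hline
norms & determinant & squarefree part\\ \hline\hline
$(4,4)$ & $16,15,12,7$ & $1,15,3,7$\\ \hline
$(6,6)$ & $36,35,32,27,20,11$ & $1,35,2,3,5,11$\\ \hline
$(4,6)$ & $24,23,20,15,8$ & $6,23,5,15,2$\\ \hline
\end{tabular}
\end{center}
All bases of a rational quadratic space have the same determinant modulo squares. No
squarefree part occurs in all three rows, so we have a contradiction.

(ii) By \refpp{moments}, $\sum q(y)=60$ and $\sum q(y)^2=18$. So the mean of the
numbers $36q(y)$, with weights $q(y)$, is $54/5$. By \refpp{values}, there are
$y_1,y_2\in Y$ with $36q(y_1)\in\{4,9\}$ and $36q(y_2)\in\{12,13\}$. But $U$ is a
rational space of dimension 1, so $q(y_2)/q(y_1)$ must be the square of a rational
number. This is a contradiction. \eop

\section{Embeddings of $L$ in $II_{25,1}$}

\begin{nota}\label{tau}
In this section we are in Case III. Put $\tau:=s/9$. Then $(\tau,\tau)=-18$ and
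$(\tau,x)=-1$ for $x\in X$. So $L+\ZZ\tau$ is an even lattice.
\end{nota}

\begin{lem}\label{det}
The determinant of $L$ is $-2^i3^j$, where $i$ and $j$ are odd.
\end{lem}
\pf For $\al\in L^*$, \refpp{frame}(i) gives $18\al=\sum t_xx-\frac T{54}s$. Since
$2t_x\in\ZZ$ and $2X\subset L$, we get $18\cdot216\,\al\in L$. Therefore
$\det L=-2^i3^j$ for some $i,j\ge0$.

We now work over the 2-adic integers $\ZZ_2$. Fix $x_0\in X$. The vector $2x_0$ has
norm 10 and has even inner products with $L$, so
$\ZZ_2\otimes L=\ZZ_2(2x_0)\perp L'$, where $L'$ is even of rank 23. Let $M$ be the
dual of $L'$. A vector $\al\in M$ has $t_{x_0}=0$, so all of its $t_x$ are in $\ZZ_2$.
Put $b(\al):=(\al,s)/3$. By \refpp{frame}(i), for $\al,\be\in M$ we have
$$108(\al,\be)=6\sum_{x\in X}(\al,x)(\be,x)-b(\al)b(\be).$$
So $(M,M)\subset\frac14\ZZ_2$. Also $\sum t_x^2\equiv\sum t_x\equiv b(\al)\pmod2$.
Therefore $(\al,\al)\in\ZZ_2$ if $b(\al)$ is even, and $4(\al,\al)\equiv3\pmod4$ if
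$b(\al)$ is odd.

Since $M$ has odd rank, \refpp{twoadic} shows that there is $\al\in M$ with $b(\al)$
odd. Then $M=\ZZ_2\al\perp M'$, where $M'$ has rank 22. The displayed formula shows
that $b(\be)$ is even for $\be\in M'$. So all norms in $M'$ lie in $\ZZ_2$. The dual of
$M'$ is contained in $L'$, so it is even. Thus \refpp{twoadic} applies to $M'$. Modulo
squares and modulo $1+4\ZZ_2$, we conclude that
$$\det L\equiv10\cdot3\cdot(-1)^{11}\equiv2.$$
Hence $i$ is odd and $-3^j\equiv1\pmod4$. \eop

\begin{coro}\label{emb3}
The lattice $L+\ZZ\tau$ embeds in $E$. The orthogonal complement $V^\perp$ of $V$ in
$\QQ\otimes E$ is positive definite and contains at most one pair of opposite roots of
$E$.
\end{coro}
\pf We check \refpp{ratemb}(b). Modulo squares, $-\det L\det E$ is $-6$. Let $p$ be a
prime for which $-6$ is a square in $\QQ_p$. Then $p\ge5$, so $L$ is unimodular at $p$.
For odd $p$, a unimodular $\ZZ_p$-lattice is determined by its rank and determinant.
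So $\ZZ_p\otimes E$ is the sum of $\ZZ_p\otimes L$ and a hyperbolic plane. Thus $V$
embeds in $\QQ\otimes E$. Now use \refpp{maximal} and \refpp{facts}(iv).

The plane $V^\perp$ is positive definite, with determinant 6 modulo squares. Two
independent roots of $E$ in it would have Gram determinant 3 or 4. \eop

\noindent{\bf Proof of Theorem \ref{main2}.}
Embed $L+\ZZ\tau$ in $E$. Let $\rho_0$ be a root of $E$ in $V^\perp$ if there is one,
and let $\rho_0:=0$ otherwise. The vector $u:=\tau-\rho_0$ has norm $-16$ or $-18$. Let
$w$ and $\rho$ be as in \refpp{height}(i).

For $\be\in E$, let $\al\in L^*$ be its projection to $V$, and define the integers
$h:=(\be,\tau)$ and $j:=(\be,\rho_0)$. Then $(\be,u)=h-j$ and $T=9h$. The projection of
$\be$ to $V^\perp$ has norm at least $j^2/2$. So \refpp{basic}(i) gives
$$F(\al)\le18(\be,\be)-9j^2+\frac32h^2.\eqno(*)$$

First take $\be=w$, which has norm 0. Since $\tau^\perp$ is positive definite, $h\ne0$.
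If $\al$ has half-integral type, then $F(\al)\ge81/2$. If it has integral type, then
$\frac32h^2\ge F(\al)\ge9|h|$, so $|h|\ge6$ and $F(\al)\ge54$. In either case $(*)$
gives
$$h^2\ge27+6j^2>(|j|+4)^2.$$
Hence $|(w,u)|\ge|h|-|j|\ge5$. By \refpp{height}(i), $|(\rho,u)|\le9/5$.

Now take $\be=\rho$. We have just shown that $|h-j|\le1$. If $\al=0$, then
$\rho=\pm\rho_0$ and $|h-j|=2$. So $\al\ne0$. By $(*)$,
$$F(\al)\le36-9j^2+\frac32(|j|+1)^2.$$
The right side is at most $75/2$, and it is at most $27/2$ when $|j|\ge2$. In
particular, $\al$ has integral type. If $|h|\ge3$, then $|j|\ge2$ and
$27\le|T|\le F(\al)\le27/2$, which is absurd. So $|h|\le2$, and $F(\al)<38$ contradicts
\refpp{dualmin3}. \eop

\section{Two neighboring cases}

The parameter sets $(99,42,21,15)$ and $(225,96,51,33)$ also give Lorentzian spaces
$V$, of dimensions 22 and 25. We do not settle them. For the first, the gap between
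$v/4$ and $2\theta$ is too small for our estimates. For the second, we have no analogue
of \refpp{emb3}, since an embedding of codimension 1 depends on Hasse invariants of $V$
which we cannot determine from the parameters.

\bigskip

\centerline{\Large\bf Appendices}

\appendix

\section{Some general results about lattices}

The first two lemmas are quoted from \cite{omeara}.

\begin{lem}\label{ratemb}
Let $U$ and $W$ be nondegenerate rational quadratic spaces such that $\RR\otimes U$
embeds in $\RR\otimes W$. Then $U$ embeds in $W$ if one of the following holds.

(a) $\dim W-\dim U\ge3$.

(b) $\dim W-\dim U=2$ and, for each prime $p$ such that $-\det U\det W$ is a square in
$\QQ_p$, the space $\QQ_p\otimes W$ is isometric to the orthogonal sum of
$\QQ_p\otimes U$ and a hyperbolic plane.
\end{lem}
\pf The local statement is \cite[63:21]{omeara}, and the local-global principle is
\cite[66:3]{omeara}. \eop

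\begin{lem}\label{maximal}
Let $N$ be an even unimodular lattice, of any signature. Every nondegenerate even
lattice in $\QQ\otimes N$ is contained in an even unimodular lattice of full rank.
\end{lem}
\pf Add an even lattice spanning the orthogonal complement, and enlarge the sum to a
maximal even lattice. The maximal even lattices on a rational space form one genus
\cite[91:2, 102:3]{omeara}, and $N$ is one of them. \eop

\begin{lem}\label{twoadic}
Let $M$ be a nondegenerate $\ZZ_2$-lattice. Suppose that all norms in $M$ lie in
$\ZZ_2$ and that $M^*$ is even. Then $M$ has even rank $2m$, and
$\det M\in(-1)^m(1+4\ZZ_2)$ modulo squares.
\end{lem}
\pf The lattice $M^*$ is an orthogonal sum of lattices of rank 1 and of even
unimodular binary lattices with forms multiplied by powers of 2
\cite[Ch.~15]{splag}. A summand of rank 1 would be generated by a vector of even norm,
and its dual would contain a vector whose norm is not in $\ZZ_2$. So all summands are
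binary. Each has determinant $-1$ or $3$ modulo squares. \eop

\section{The Leech lattice and $II_{25,1}$}

\begin{thm}\label{facts}
(i) The roots of a Niemeier lattice $N$ span $\QQ\otimes N$, unless there are none. In
the latter case $N\cong\La$.

(ii) Every class of $\La/2\La$ contains a vector of norm at most $8$.

(iii) Every point of $\RR\otimes\La$ is within distance $\sqrt2$ of $\La$.

(iv) Every even unimodular lattice of signature $(25,1)$ is isometric to
$E=\La\oplus\ZZ^2$, where $(a,m,m')$ has norm $(a,a)-2mm'$.
\end{thm}
\pf See \cite{splag}: Chapters 18 (Venkov) and 12 (Conway) for (i), Chapter 12 for
(ii), Chapter 23 (Conway, Parker and Sloane) for (iii), and Chapter 26 for (iv). \eop

\begin{lem}\label{lines}
Let $\kappa\in\La$ have norm $6$ and let $Y$ be the set of vectors of norm $\frac52$ in
$\half\kappa+\La$.

(i) $Y\subset\kappa^\perp$, $Y=-Y$ and $|Y|=552$.

(ii) If $y,y'\in Y$ and $y'\ne\pm y$, then $(y,y')=\pm\half$.

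(iii) For $a,a'\in\RR\otimes\kappa^\perp$,
$$\sum_{y\in Y}(y,a)^2=60(a,a),\qquad
\sum_{y\in Y}(y,a)^2(y,a')^2=6(a,a)(a',a')+12(a,a')^2.$$
\end{lem}
\pf (i) The vectors $\half\kappa\pm y$ are nonzero vectors of $\La$, of norms
$4\pm(y,\kappa)$. So $(y,\kappa)=0$. The pairs $\pm y$ thus correspond to the 276 pairs
of minimal vectors with sum $\kappa$ \cite[Ch.~10]{splag}.

(ii) The vectors $y\pm y'$ lie in $\La$, so $5\pm2(y,y')$ are even integers which are at
least 4.

(iii) The 276 equiangular lines attain the absolute bound in dimension 23, so $Y$ is a
spherical 5-design \cite{dgs}. The sums are therefore 552 times the corresponding
averages over the sphere of squared radius $\frac52$. \eop

\begin{lem}\label{height}
Let $u\in E$ have negative norm.

(i) There are a nonzero vector $w\in E$ of norm $0$ and a root $\rho\in E$ such that
$2\,|(w,u)|\,|(\rho,u)|\le|(u,u)|$.

(ii) If $(u,u)=-2$, then $u$ is orthogonal to a root of $E$.
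\end{lem}
\pf Write $u=(a,m,m')$ as in \refpp{facts}(iv). The coordinate $m$ does not vanish on
vectors of negative norm, so its sign distinguishes the two cones of such vectors.
Reflections in roots preserve each cone. Both statements are invariant under isometries
of $E$, so we may assume that $m$ is positive and is as small as possible in the orbit
of $u$.

For $\nu\in\La$, the vector $\rho_\nu:=(\nu,1,\half(\nu,\nu)-1)$ is a root, and
$$(\rho_\nu,u)=m+\frac{(u,u)}{2m}-\frac m2\Big|\nu-\frac am\Big|^2.$$
Reflection in $\rho_\nu$ replaces $m$ by $m-(\rho_\nu,u)$. So $(\rho_\nu,u)\le0$ for all
$\nu$. By \refpp{facts}(iii), some $\nu$ satisfies $(\rho_\nu,u)\ge(u,u)/2m$. This gives
(i), with $w=(0,0,1)$.

Let $(u,u)=-2$. If $m\ge2$, the integer $(\rho_\nu,u)$ lies in $[-\half,0]$, so it is 0.
If $m=1$, take $\nu=a$. \eop

\end{document}
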